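\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pm}{\mathit{Pm}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Pf}{\mathit{Pf}}
\newcommand{\Nf}{\mathit{Nf}}
\newcommand{\Th}{\mathit{Th}\,}
\newcommand{\Red}{\mathit{Red}\,}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\title{Fair Completion by a Single Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Fair Completion Theorem of Bonacina and
Dershowitz, directly from the postulates for ordered proof systems.
A proof that is minimal over all the formul\ae\ of a derivation has no
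subproof that can be improved. Goodness then makes it persistent, and
fairness puts it in normal form. The same observation characterizes fair
and saturating derivations exactly. A counterexample shows that uniform
fairness, as those authors define it, does not guarantee saturation.
\end{abstract}

\begin{quote}
\raggedleft
\emph{Il semble que la perfection soit atteinte non quand il n'y a plus
rien \`a ajouter, mais quand il n'y a plus rien \`a retrancher.}\\[5pt]
---Antoine de Saint-Exup\'ery (\emph{Terre des hommes}, 1939)
\end{quote}

\section{Introduction}

A completion procedure discards formul\ae\ as well as generating them, and
it may go on doing both forever. To trust such a procedure, one must know
that the formul\ae\ that survive are enough to give every theorem a proof
of the desired form.

For the procedure of Knuth and Bendix \cite{KB70}, this was established by
Huet \cite{Huet81}. Bachmair, Dershowitz and Hsiang \cite{BDH86,BD94}
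recast the argument in terms of well-founded orderings of proofs.
Dershowitz and Kirchner \cite{DK06} took such an ordering as a primitive,
and used it to assign a canonical presentation to any theory. Dershowitz
\cite{D03}, and then Bonacina and Dershowitz \cite{BD07}, identified
derivations that arrive at that presentation. Their central result is that
a good, fair derivation has a complete limit, and that the limit is
canonical if the derivation is also contracting and minimal proofs are
unique \cite[Corollary~6.7 and Theorem~6.8]{BD07}.

The proofs in \cite{D03,BD07} go in stages. They first show that the limit
is ``similar'' to the set of all derived formul\ae. A second argument on
proofs establishes completeness, with similarity carrying information from
one set to the other. A theory of redundancy then yields canonicity. Each
stage replaces subproofs by smaller ones.

We make one such replacement, for the proofs that are minimal over
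\emph{all derived formul\ae}, and read everything off that one set of
proofs. This gives:
\begin{itemize}
\item the full theorem, with no appeal to similarity, redundancy or
continuity;
\item its variant for derivations in which no redundant formula persists;
and
\item exact criteria for fairness and for saturation.
\end{itemize}
The elementary steps have precedents in the works just cited, as detailed
at the end. The simplification lies in applying them all to the same
minimal proof, which makes the intermediate theory unnecessary.

A companion claim in \cite{BD07} is that a good derivation is uniformly
fair exactly when its limit is saturated. We prove one direction and refute
the other. The Fair Completion Theorem does not depend on this claim.

Sections~\ref{sec:proofs} and~\ref{sec:pres} fix the framework.
Section~\ref{sec:completion} proves the theorem, and
Section~\ref{sec:variations} treats converses and uniform fairness. The
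closing discussion compares the proof with its predecessors. No result from
the literature is assumed.

\section{Proofs and Their Orderings}\label{sec:proofs}

The setting is that of \cite{DK06,BD07}. There is a set $\mathbb A$ of
\emph{formul\ae} and a set $\mathbb P$ of \emph{proofs}. Each proof $p$ has
a set of \emph{premises} $\Pm(p)\subseteq\mathbb A$, possibly infinite, and
a \emph{conclusion} $\Cl(p)\in\mathbb A$. For $P\subseteq\mathbb P$, the
sets $\Pm(P)$ and $\Cl(P)$ collect the premises and the conclusions of the
members of $P$. A \emph{presentation} is a set $A$ of formul\ae. Its proofs
and its \emph{theorems} are
\[
\Pf(A)=\{p\in\mathbb P:\Pm(p)\subseteq A\},\qquad \Th A=\Cl(\Pf(A)).
\]
Both grow with $A$, and it is assumed that
\begin{equation}\label{closure}
A\subseteq\Th A=\Th\Th A .
\end{equation}

Proofs carry two well-founded partial orderings. One is the \emph{proof
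ordering} $\ge$, under which comparable proofs have the same conclusion.
The other is the \emph{subproof relation} $\unrhd$. Each formula $a$ has a
\emph{trivial proof} $\widehat a$, with $a$ as its conclusion and sole
premise, and with no proper subproofs. Three postulates connect these
notions:
\begin{align}
a\in\Pm(p)&\ \Rightarrow\ p\unrhd\widehat a,\label{triv}\\
p\unrhd q&\ \Rightarrow\ \Pm(p)\supseteq\Pm(q),\label{sub}\\
p\unrhd q>r&\ \Rightarrow\
 \exists v\in\Pf(\Pm(p)\cup\Pm(r)).\ p>v.\label{repl}
\end{align}
The last is called \emph{Replacement}. In \cite{BD07} it is postulated for
$p\rhd q$, with the further demand that $v\rhd r$. Our form follows from
that one, since $v=r$ serves when $p=q$. That paper also has a weakening
postulate, which we do not need.

Write $\mu P$ for the set of $>$-minimal members of $P$. Well-foundedness,
applied to $\{q\in P:q\le p\}$, gives
\begin{equation}\label{below}
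\forall p\in P.\ \exists m\in\mu P.\ p\ge m,
\qquad\text{and hence}\qquad \Cl(\mu P)=\Cl(P).
\end{equation}
We use one more standard fact about well-founded orderings.

\begin{lemma}\label{sandwich}
If $\mu Q\subseteq P\subseteq Q$, then $\mu P=\mu Q$.
\end{lemma}

\begin{proof}
A member of $\mu Q$ remains minimal in the subset $P$. Conversely, any
$p\in\mu P$ satisfies $p\ge m$ for some $m\in\mu Q\subseteq P$, and so
$p=m$.
\end{proof}

\section{Presentations}\label{sec:pres}

The \emph{normal-form proofs} and the \emph{canonical presentation} of $A$
are
\[
\Nf(A)=\mu\Pf(\Th A),\qquad A^\sharp=\Pm(\Nf(A)).
\]
Both depend only on $\Th A$. One says that \emph{minimal proofs are unique}
if each theorem of $A$ is the conclusion of exactly one member of $\Nf(A)$.

\begin{definition}[Properties of Presentations]
A presentation $A$ is
\begin{itemize}
\item \emph{complete} if $\Th A=\Cl(\Pf(A)\cap\Nf(A))$;
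\item \emph{saturated} if $\mu\Pf(A)=\Nf(A)$;
\item \emph{contracted} if $A=\Pm(\mu\Pf(A))$;
\item \emph{canonical} if $A=A^\sharp$.
\end{itemize}
\end{definition}

The last three properties are linked by a theorem of Dershowitz and
Kirchner, quoted as \cite[Theorem~3.17]{BD07}. It explains the terminology
for derivations below, although our proof will not need it.

\begin{proposition}
The canonical presentations are exactly those that are both saturated and
contracted.
\end{proposition}

\begin{proof}
If $A=A^\sharp$, then $\Nf(A)\subseteq\Pf(A)\subseteq\Pf(\Th A)$, so $A$ is
saturated by Lemma~\ref{sandwich}. For saturated $A$, we have
$\Pm(\mu\Pf(A))=A^\sharp$, so that ``contracted'' and ``canonical'' are the
same equation.
\end{proof}

\begin{definition}[Simpler Presentation]
We write $A\succsim B$ if $\Th A=\Th B$ and, for each $p\in\Pf(A)$, there
is an $r\in\Pf(B)$ with $p\ge r$.
\end{definition}

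\section{Derivations and Completion}\label{sec:completion}

\subsection{Goodness and Fairness}

A \emph{derivation} is a sequence $A_0,A_1,\dots$ of presentations; the
mechanism that produces it is immaterial here. Its derived formul\ae\ and
its \emph{limit} are
\[
A_*=\bigcup_i A_i,\qquad A_\infty=\bigcup_j\bigcap_{i\ge j}A_i .
\]
A proof \emph{persists} if it belongs to $\Pf(A_\infty)$. We call a proof
$q$ \emph{improvable} if $q>r$ for some $r\in\Pf(A_*)$.

\begin{definition}[Critical Proofs]
The set $C(A)$ of \emph{critical} proofs consists of those members of
$\mu\Pf(A)\setminus\Nf(A)$ whose proper subproofs all lie in $\Nf(A)$.
\end{definition}

\begin{definition}[Properties of Derivations]
A derivation is
\begin{itemize}
\item \emph{good} if $A_i\succsim A_{i+1}$ for every $i$;
\item \emph{fair} if every proof in $C(A_\infty)$ is improvable;
\item \emph{completing}, \emph{saturating} or \emph{contracting} if
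$A_\infty$ is complete, saturated or contracted, respectively;
\item \emph{canonical} if it is saturating and contracting.
\end{itemize}
\end{definition}

As in \cite{BD07}, only good derivations are considered. Fix one, and put
\[
M=\mu\Pf(A_*),\qquad N=\Nf(A_\infty).
\]

\subsection{Completion}

The substance of the proof is in the following lemma.

\begin{lemma}\label{key}
Let $p\in M$. Then:
\begin{enumerate}
\item no subproof of $p$ is improvable;
\item $p$ persists;
\item if the derivation is fair, $p\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, Replacement (\ref{repl}) gives a proof $v<p$ in $\Pf(A_*)$.

(b) Otherwise, some premise $a$ of $p$ lies in $A_i\setminus A_{i+1}$ for
some $i$. Goodness gives an $r\in\Pf(A_{i+1})$ with $\widehat a\ge r$, and
$r\ne\widehat a$ because $a\notin A_{i+1}$. So $\widehat a$ is improvable.
It is a subproof of $p$ by (\ref{triv}), contradicting (a).

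(c) Otherwise, let $q$ be $\unrhd$-minimal among the subproofs of $p$
outside $N$, so that all proper subproofs of $q$ lie in $N$. By (b) and
(\ref{sub}), $q\in\Pf(A_\infty)$, and by (a) it is minimal there. So $q$ is
critical, and fairness makes it improvable, contradicting (a).
\end{proof}

\begin{corollary}\label{limit}
For every good derivation,
\[
\mu\Pf(A_\infty)=M\qquad\text{and}\qquad \Th A_\infty=\Cl(M)=\Th A_0 .
\]
In particular, $N=\Nf(A_0)$ and $\Pm(N)=A_0^\sharp$.
\end{corollary}

\begin{proof}
By Lemma~\ref{key}(b), $M\subseteq\Pf(A_\infty)\subseteq\Pf(A_*)$.
Lemma~\ref{sandwich} gives the first equation. Taking conclusions and using
(\ref{below}) gives $\Cl(M)=\Th A_\infty=\Th A_*$. All the $A_i$ have the
same theorems, so (\ref{closure}) gives
$A_0\subseteq A_*\subseteq\Th A_0$, and then $\Th A_*=\Th A_0$.
\end{proof}

\begin{theorem}[Fair Completion]\label{main}
A good, fair derivation is completing. If minimal proofs are unique, it is
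saturating. If, in addition, it is contracting, then it is canonical and
$A_\infty=A_0^\sharp$.
\end{theorem}

\begin{proof}
We use Corollary~\ref{limit} throughout. Every theorem of $A_\infty$ has a
proof in $M$, and $M\subseteq\Pf(A_\infty)\cap N$ by Lemma~\ref{key}. So
$A_\infty$ is complete.

The conclusion of any $n\in N$ is a theorem of $A_\infty$, by
(\ref{closure}), and thus has a proof in $M\subseteq N$. Under uniqueness,
that proof is $n$. Hence $N=M=\mu\Pf(A_\infty)$, and $A_\infty$ is
saturated.

If $A_\infty$ is also contracted, the derivation is canonical by
definition, and $A_\infty=\Pm(M)=\Pm(N)=A_0^\sharp$.
\end{proof}

Applied to a constant derivation, the first assertion is the completeness
criterion of \cite[Theorem~6.6]{BD07}: a presentation $A$ is complete
whenever each of its critical proofs has a smaller proof in $\Pf(A)$.

\subsection{Redundancy}

The \emph{redundant} formul\ae\ of a presentation $B$ are
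\[
\Red B=\{a\in B: B\succsim B\setminus\{a\}\}.
\]
In \cite[Theorem~3]{D03}, and through \cite[Lemma~5.8(c)]{BD07}, the
hypothesis on contraction is expressed in these terms. Once saturation is
known, this version needs no further replacement of subproofs.

\begin{corollary}\label{clean}
Suppose that a good derivation is fair and that minimal proofs are unique.
If $\Red A_*\cap A_\infty=\emptyset$, or if $\Red A_\infty=\emptyset$, then
the derivation is canonical.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that $A_\infty$ is contracted.
Since $\mu\Pf(A_\infty)=M$, this amounts to $A_\infty\subseteq\Pm(M)$.
Suppose $a\in A_\infty\setminus\Pm(M)$, and let $B$ be either $A_*$ or
$A_\infty$. Then $\mu\Pf(B)=M\subseteq\Pf(B\setminus\{a\})$, so
$B\succsim B\setminus\{a\}$ by (\ref{below}). Thus $a\in\Red B$ for both
choices of $B$, contrary to the hypothesis.
\end{proof}

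\section{Variations on Fairness}\label{sec:variations}

In \cite[Definition~6.5]{BD07}, a good derivation is called \emph{uniformly
fair} if $\widehat a$ is improvable for every
$a\in A_\infty\setminus A_0^\sharp$. This property, like fairness and
saturation, is a comparison of $M$ with $N$.

\begin{proposition}\label{exact}
For a good derivation:
\begin{enumerate}
\item fair $\iff M\subseteq N\iff C(A_\infty)=\emptyset$;
\item saturating $\iff M=N\iff A_0^\sharp\subseteq A_*$;
\item uniformly fair $\iff\Pm(M)\subseteq\Pm(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\mu\Pf(A_\infty)=M$ and $\Pm(N)=A_0^\sharp$.

(a) Fairness gives $M\subseteq N$ by Lemma~\ref{key}(c). This gives
$C(A_\infty)\subseteq M\setminus N=\emptyset$, which makes the derivation
vacuously fair.

(b) The first equivalence is the definition. If $M=N$, then
$A_0^\sharp=\Pm(M)\subseteq A_*$. If $A_0^\sharp\subseteq A_*$, then
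$N\subseteq\Pf(A_*)\subseteq\Pf(\Th A_0)$, and $M=N$ by
Lemma~\ref{sandwich}.

(c) Let $U$ be the set of $a\in A_\infty$ for which $\widehat a$ is not
improvable. Uniform fairness says that $U\subseteq\Pm(N)$. If $a\in U$,
then $\widehat a\in M$, so $U\subseteq\Pm(M)$. The reverse inclusion holds
by (\ref{triv}) and Lemma~\ref{key}(a,b).
\end{proof}

Consequently,
\[
\text{saturating}\ \Rightarrow\ \text{fair}\ \Rightarrow\
\text{uniformly fair}.
\]
The first implication supplies a converse to Theorem~\ref{main}: when
minimal proofs are unique, a good derivation is canonical exactly when it
is fair and contracting. The two together give one direction of
\cite[Corollary~6.10]{BD07}. The other direction, from uniform fairness to
saturation, fails even if any two proofs of the same formula are
comparable.

\begin{note}
Let $\mathbb A=\{a,b\}$, and let there be five proofs:
\[
\begin{array}{c|ccc}
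\text{proof}&\text{premises}&\text{conclusion}&\text{proper subproofs}\\
\hline
\widehat a&a&a&\text{none}\\
\widehat b&b&b&\text{none}\\
p&a&b&\widehat a\\
u&a,b&a&\widehat a,\ \widehat b\\
w&a,b&b&\widehat a,\ \widehat b
\end{array}
\]
Order them by $u>\widehat a$ and $w>p>\widehat b$.

All postulates hold in their original form in \cite{BD07}. The operator
$\mathit{Th}$ sends $\{a\}$ to $\{a,b\}$ and fixes the other three
presentations, which gives (\ref{closure}). Postulates (\ref{triv}) and
(\ref{sub}) can be read from the table. Replacement of proper subproofs is
vacuous, since nothing is smaller than $\widehat a$ or $\widehat b$.
Weakening asks that a formula proved from some premises also have a proof
with any given larger set of premises, and $u$ and $w$ provide these.

The constant derivation $A_i=\{a\}$ is good, and has
\[
M=\{\widehat a,p\},\qquad N=\{\widehat a,\widehat b\},\qquad
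A_0^\sharp=\{a,b\}.
\]
It is uniformly fair, because $A_\infty\setminus A_0^\sharp$ is empty. Yet
$p$ is its only persistent proof of $b$, so its limit is neither saturated
nor complete.

The presentation $\{a\}$ likewise refutes the ``if'' direction of
\cite[Theorem~6.9]{BD07}. The argument there takes a minimal proof with
premises in $A^\sharp$ to be in normal form, which $p$ is not.
Proposition~\ref{exact}(b) gives a correct criterion: each formula of the
canonical presentation must be generated at some stage.
\end{note}

\section{Discussion}

The idea of reducing a proof over all derived formul\ae\ until it is
persistent and in normal form goes back to Bachmair, Dershowitz and Hsiang
\cite{BDH86,BD94}. Each step of Lemma~\ref{key} also has an ancestor in the
abstract theory. Part (a) is the fact that subproofs of minimal proofs are
minimal, due to Dershowitz and Kirchner \cite{DK06}. Part (b) occurs inside
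the proofs of \cite[Proposition~8]{D03} and \cite[Proposition~5.6]{BD07}.
The choice of a least subproof not in normal form is made in
\cite[Lemma~6]{D03} and \cite[Theorem~6.6]{BD07}.

The difference is in what is retained from (a) and (b). Both earlier proofs
summarize them by saying that $A_*$ and $A_\infty$ are similar, meaning that
each proof from either set is matched or bettered by one from the other.
They then begin again. Dershowitz runs an induction on proofs, with a new
use of Replacement, to show that $A_*$ is complete, and needs a further
lemma to pass completeness to similar presentations. Bonacina and
Dershowitz instead move the fairness condition from $A_*$ to $A_\infty$,
choose a minimal proof there, and use Replacement again. By keeping the
proof $p\in M$ in hand, we already know that its critical subproof cannot
be improved. Both the transfer and the second replacement disappear.

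The passage to canonicity shrinks as well. In \cite{D03}, it goes through
the equivalence of ``contracted'' with ``irredundant,'' and a comparison of
the redundancies of $A_*$ and $A_\infty$. In \cite{BD07}, that comparison
rests on an iterated replacement argument (Lemma~5.5 there), and the
results on presentations are imported from \cite{DK06}. Here the passage is
the equation $A_\infty=\Pm(M)=\Pm(N)$, with Corollary~\ref{clean} for the
formulation by redundancy. Moreover, the equality $\Th A_\infty=\Th A_0$,
which \cite{BD07} takes as a standing assumption and derives from
continuity in its Lemma~5.14, holds for all good derivations.

For concrete equational completion, Hirokawa, Middeldorp, Sternagel and
Winkler \cite{HMSW19} have given formalized correctness proofs that use
confluence criteria in place of proof orderings. Those proofs concern term
rewriting, whereas Theorem~\ref{main} concerns arbitrary ordered proof
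systems. Burel and Kirchner \cite{BK06} showed how standard completion fits
the abstract framework.

Finally, the proof of Lemma~\ref{key}(c) never uses the definition of $N$.
One may take any set of preferred proofs in its place, and define critical
proofs and fairness relative to that set. In a good derivation that is fair
in this sense, every theorem has a persistent preferred proof.

\end{document}
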